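\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Chordal approximation of graphs without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph with $\gamma$ non-edges and no holes of length at most $g\geq 5$ becomes chordal after the deletion of $O(\gamma/g^2)$ edges, and that this order is optimal. It follows that the sharp clique bound for chordal graphs holds for such graphs up to a factor $1+O(1/g^2)$. For $g\geq 9$ this improves a bound of Fl\o ystad and Holmsen that was conjectured to be sharp, and removes its homological hypothesis. We also answer in the negative their question on the number of triangles in graphs without induced $4$-cycles.
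\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s asked whether a graph of positive edge density with no induced $4$-cycle must have a clique of linear size, and Gy\'arf\'as, Hubenko and Solymosi showed in \cite{GHS} that it must. For a graph $G$ with $n\geq 2$ vertices and clique number $\omega(G)$, put
\[
\varepsilon=|E(G)|\Big/\binom n2,\qquad \kappa=\omega(G)/n .
\]
A \emph{hole} of $G$ is an induced cycle of length at least $4$, and $G$ is \emph{chordal} if it has none. For chordal graphs the best relation between the two densities is known \cite{AK,GHS}:

\begin{thm}\label{t:chordal}
If $G$ is chordal, then $\kappa\geq 1-\sqrt{1-\varepsilon}$.
\end{thm}

When only the holes of length $4$ are excluded, Holmsen \cite{Ho} obtained $\kappa\geq(1-\sqrt{1-\varepsilon})^2$. The intermediate classes were recently studied by Fl\o ystad and Holmsen \cite{FH}. Call a graph \emph{$2$-Leray} if, over a fixed field, the clique complexes of its induced subgraphs have no homology in degrees $\geq 2$. Using Boij--S\"oderberg theory, they proved:

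\begin{thm}[Fl\o ystad--Holmsen]\label{t:FH}
If $G$ is $2$-Leray and has no holes of length at most $g$, where $g\geq 4$, then
\[
\kappa\geq 1-\sqrt{\frac{g}{g-2}}\,\sqrt{1-\varepsilon}.
\]
\end{thm}

This bound is announced in \cite{FH} as conjecturally sharp. The $2$-Leray hypothesis is essential to its proof, and it is a real restriction: by \cite{JS,CKV}, for every $g$ there are graphs without holes of length at most $g$ whose clique complexes have homology in arbitrarily high degree. The main question raised in \cite{FH} is whether this hypothesis can be dropped from their upper bound on the number of triangles.

\medskip

Here we work without homological assumptions. Set
\[
\theta_g=\frac{\pi}{2\lfloor (g-1)/2\rfloor},
\]
so that $\theta_g\sim\pi/g$. We prove that a graph with $\gamma$ non-edges and no holes of length at most $g\geq5$ can be made chordal by deleting at most $\gamma\tan^2\theta_g$ edges, while any prescribed clique is kept intact (Theorem \ref{t:main}). Consequently every such graph satisfies
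\[
\kappa\geq 1-\frac{\sqrt{1-\varepsilon}}{\cos\theta_g}
\]
(Corollary \ref{c:clique}). Hence the conclusion of Theorem \ref{t:FH} holds without the $2$-Leray hypothesis for all $g\geq 7$, and it is not sharp for $g=7$ or for any $g\geq 9$. In fact the best constant is $1+\Theta(1/g^2)$ rather than $1+\Theta(1/g)$, with or without that hypothesis (Example \ref{e:circulant}). In algebraic terms, a square-free quadratic monomial ideal whose resolution is linear for $p$ steps acquires a linear resolution once its number of generators is increased by a fraction $O(1/p^2)$ (Corollary \ref{c:ideal}). The bound on triangles, by contrast, fails by an arbitrarily large factor without the $2$-Leray hypothesis (Proposition \ref{p:triangles}). We do not determine the best constants in front of $1/g^2$, and for $g\leq 6$ we do not recover the bound of Theorem \ref{t:FH}.

Two earlier results are close to Theorem \ref{t:main}. De Joannis de Verclos \cite{JV} showed that chordality is testable with polynomially many queries. This implies that our graphs can be made chordal by changing $O(n^2/g^{a})$ adjacencies, for a small constant $a>0$. For digraphs without directed cycles of length at most $g$, Fox, Keevash and Sudakov \cite{FKS} proved that $800\gamma/g^2$ deletions suffice to reach an acyclic digraph, continuing work of Chudnovsky, Seymour and Sullivan \cite{CSS}. As in \cite{FKS}, we remove sparse cuts recursively and charge them to the non-edges they separate. The cuts are found by growing balls, a technique familiar from \cite{LR}. The additional ingredient is a way to choose the ball so that it is attached along a clique (Lemma \ref{l:ball}).

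\medskip

Section 2 fixes the notation and recalls the dictionary between holes and syzygies. Section 3 contains the main theorem, its consequences for cliques, ideals and simplicial complexes, and the examples showing that the order $1/g^2$ is correct. Section 4 deals with triangles.

\section{Preliminaries and notation}

Graphs are simple and, except in Section 4, finite. We write $N(v)$ for the set of neighbours of a vertex $v$, and $\gamma(G)$ for the number of unordered pairs of distinct non-adjacent vertices of $G$. For disjoint vertex sets $A$ and $B$, the number of edges between them is $e(A,B)$, and the subgraph induced on $A$ is $G[A]$. The empty set counts as a clique. Having no holes of length at most $g$ passes to induced subgraphs.

\begin{rem}\label{r:count}
A chordal graph $H$ with $n$ vertices and clique number $\omega$ satisfies
\[
\gamma(H)\geq\binom{n-\omega+1}{2}.
\]
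Indeed, by Dirac's theorem \cite{Di} every non-empty chordal graph has a vertex whose neighbours form a clique. Remove such vertices one at a time. When $j$ vertices are left, the next one to be removed has at least $j-\omega$ non-neighbours among them. Summing over $j=\omega+1,\dots,n$ gives the inequality, of which Theorem \ref{t:chordal} is the density form.
\end{rem}

\begin{rem}\label{r:glue}
Let $H_1$ and $H_2$ be chordal graphs whose vertex sets meet in a set $Q$ that is a clique of both. Then $H_1\cup H_2$ is chordal. To see this, note that $H_1$ and $H_2$ are induced subgraphs of the union. A hole would therefore contain vertices $u_1\in V(H_1)\setminus Q$ and $u_2\in V(H_2)\setminus Q$. Each of its two arcs from $u_1$ to $u_2$ has an interior vertex in $Q$, and these two vertices are joined by a chord.
\end{rem}

Let $S=\Bbbk[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field, and let $\mu(I)$ be the number of minimal generators of a homogeneous ideal $I\subseteq S$. One says that $I$ satisfies $N_{2,p}$ if $\beta_{i,j}(I)=0$ whenever $i\leq p-1$ and $j\neq i+2$. To a graph $G$ on $\{1,\dots,n\}$ we attach the Stanley--Reisner ideal of its clique complex,
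\[
I_G=(x_ix_j : i\neq j,\ \{i,j\}\notin E(G)).
\]
It has $\gamma(G)$ minimal generators and height $n-\omega(G)$. Every ideal generated by square-free quadratic monomials is of this form.

\begin{thm}\label{t:dict}
Let $G$ be a graph and $p\geq 2$.
\begin{itemize}
\item[(i)] {\rm \cite{Fr}} The ideal $I_G$ has a linear resolution if and only if $G$ is chordal.
\item[(ii)] {\rm \cite[Theorem 2.1]{EGHP}} The ideal $I_G$ satisfies $N_{2,p}$ if and only if $G$ has no holes of length at most $p+2$.
\end{itemize}
\end{thm}

\section{Graphs without short holes versus chordal graphs}

In this section we take a graph apart starting from one of its cliques. Outside the clique we find a ball with two properties: one of its vertices is adjacent to all the neighbours of the ball in the clique, and few edges join the ball to the remaining vertices. Deleting those edges leaves two smaller graphs glued along a clique.

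The first lemma is the only point where holes are used. Its choice of vertex is the one made in maximum cardinality search \cite{TY}.

\begin{lem}\label{l:ball}
Let $G$ be a graph with no holes of length at most $g$, where $g\geq 4$. Let $K$ be a clique such that $W=V(G)\setminus K$ is non-empty, and choose $v\in W$ with $|N(v)\cap K|$ as large as possible. Then
\[
N(z)\cap K\subseteq N(v)\cap K
\]
for every $z\in W$ whose distance from $v$ in $G[W]$ is at most $g-3$.
\end{lem}

\begin{proof}
Suppose not, and take a counterexample $z$ at the smallest possible distance $j$, so that $1\leq j\leq g-3$. Let $v=z_0,z_1,\dots,z_j=z$ be a shortest path in $G[W]$; it is an induced path. Pick $y\in K$ adjacent to $z$ but not to $v$. By the minimality of $j$, the vertex $y$ is adjacent to none of $z_0,\dots,z_{j-1}$.

Since $|N(z)\cap K|\leq|N(v)\cap K|$, there is also some $x\in K$ adjacent to $v$ but not to $z$. Let $i$ be the largest index with $z_i$ adjacent to $x$; then $i<j$. The vertices $x$ and $y$ are distinct elements of $K$, hence adjacent. Therefore
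\[
x,\ z_i,\ z_{i+1},\ \dots,\ z_j,\ y
\]
is an induced cycle. Its length $j-i+3$ lies between $4$ and $g$, a contradiction.
\end{proof}

The second lemma holds in any graph.

\begin{lem}\label{l:cut}
Let $v$ be a vertex of a graph with vertex set $W$, and let $A_i$ be the set of vertices at distance at most $i$ from $v$. For every integer $m\geq1$ there is an index $i$ with $0\leq i\leq 2m-2$ such that
\[
e(A_i,W\setminus A_i)\leq \sin^2\Big(\frac{\pi}{2m}\Big)\,|A_i|\,|W\setminus A_i| .
\]
\end{lem}

\begin{proof}
Put $A_{-1}=\emptyset$ and write $|A_i|/|W|=\sin^2\varphi_i$ with $0\leq\varphi_i\leq\pi/2$. The $m$ non-negative numbers $\varphi_{i+1}-\varphi_{i-1}$, for $i=0,2,\dots,2m-2$, have sum $\varphi_{2m-1}\leq\pi/2$. Fix one of these indices with
\begin{equation}\label{eq:angle}
\varphi_{i+1}-\varphi_{i-1}\leq\frac{\pi}{2m}.
\end{equation}
If $A_i=W$ there is nothing to prove. Otherwise let $a,b,c$ be the sizes of $A_{i-1},A_i,A_{i+1}$ divided by $|W|$, so that $0<b<1$. An edge leaving $A_i$ joins $A_i\setminus A_{i-1}$ to $A_{i+1}\setminus A_i$. Hence
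\[
\frac{e(A_i,W\setminus A_i)}{|A_i|\,|W\setminus A_i|}\leq\frac{(b-a)(c-b)}{b(1-b)} .
\]
With $u=b/(1-b)$ we have $b-a=(1-b)\big(u(1-a)-a\big)$ and $c-b=(1-b)\big(c-u(1-c)\big)$. Expanding, and using the inequality between arithmetic and geometric means, we get
\begin{align*}
\frac{(b-a)(c-b)}{b(1-b)}
&=c(1-a)+a(1-c)-\Big(u(1-a)(1-c)+\frac{ac}{u}\Big)\\
&\leq c(1-a)+a(1-c)-2\sqrt{ac(1-a)(1-c)}\\
&=\Big(\sqrt{c(1-a)}-\sqrt{a(1-c)}\Big)^2=\sin^2(\varphi_{i+1}-\varphi_{i-1}).
\end{align*}
The claim now follows from \eqref{eq:angle}.
\end{proof}

Together the two lemmas give our main theorem.

\begin{thm}\label{t:main}
Let $G$ be a graph with no holes of length at most $g$, where $g\geq5$, and let $K$ be a clique of $G$. Then $G$ has a chordal spanning subgraph $H$ in which $K$ is a clique and such that
\begin{equation}\label{eq:main}
|E(G)\setminus E(H)|\leq \gamma(H)\sin^2\theta_g .
\end{equation}
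Equivalently, $\gamma(G)\geq\gamma(H)\cos^2\theta_g$, or $|E(G)\setminus E(H)|\leq\gamma(G)\tan^2\theta_g$.
\end{thm}

\begin{proof}
The three inequalities are equivalent because $\gamma(H)=\gamma(G)+|E(G)\setminus E(H)|$. We prove \eqref{eq:main} by induction on the size of $W=V(G)\setminus K$. If $W$ is empty, take $H=G$.

Otherwise choose $v\in W$ as in Lemma \ref{l:ball} and put $Q=N(v)\cap K$. Apply Lemma \ref{l:cut} to $G[W]$ and $v$, with $m=\lfloor(g-1)/2\rfloor$. We obtain a ball $A$ of $G[W]$, with centre $v$ and radius at most $2m-2\leq g-3$, whose complement $B=W\setminus A$ satisfies
\begin{equation}\label{eq:cut}
e(A,B)\leq|A|\,|B|\sin^2\theta_g .
\end{equation}
By Lemma \ref{l:ball},
\begin{equation}\label{eq:none}
e(A,K\setminus Q)=0 .
\end{equation}

Consider the induced subgraphs $G_1=G[Q\cup A]$ and $G_2=G[K\cup B]$, with the cliques $K_1=Q\cup\{v\}$ and $K_2=K$. The numbers of vertices outside these cliques are $|A|-1$ and $|B|$, both smaller than $|W|$. By induction, for $j=1,2$ there is a chordal spanning subgraph $H_j$ of $G_j$, having $K_j$ as a clique, with
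\[
|E(G_j)\setminus E(H_j)|\leq\gamma(H_j)\sin^2\theta_g .
\]
The vertex sets of $H_1$ and $H_2$ meet in $Q$, which is a clique of both. By Remark \ref{r:glue}, $H=H_1\cup H_2$ is a chordal spanning subgraph of $G$, and $K$ is a clique of $H$.

The non-edges of $H_1$, the non-edges of $H_2$, and the pairs with one vertex in $A$ and one in $B$ form three disjoint families of non-edges of $H$. So
\[
\gamma(H_1)+\gamma(H_2)+|A|\,|B|\leq\gamma(H).
\]
By \eqref{eq:none}, an edge of $G$ lying in neither $G_1$ nor $G_2$ joins $A$ to $B$. Using \eqref{eq:cut}, we conclude that
\begin{align*}
|E(G)\setminus E(H)|&\leq|E(G_1)\setminus E(H_1)|+|E(G_2)\setminus E(H_2)|+e(A,B)\\
&\leq\big(\gamma(H_1)+\gamma(H_2)+|A|\,|B|\big)\sin^2\theta_g\leq\gamma(H)\sin^2\theta_g.\qedhere
\end{align*}
\end{proof}

Taking for $K$ a largest clique, we can transfer Theorem \ref{t:chordal} from $H$ to $G$.

\begin{cor}\label{c:clique}
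Let $G$ be a graph with $n\geq2$ vertices, clique number $\omega$, and no holes of length at most $g$, where $g\geq5$. Then
\[
\gamma(G)\geq\binom{n-\omega+1}{2}\cos^2\theta_g
\qquad\text{and}\qquad
\kappa\geq1-\frac{\sqrt{1-\varepsilon}}{\cos\theta_g}.
\]
Moreover, $1/\cos\theta_g\leq\sqrt{g/(g-2)}$ for all $g\geq7$, with equality only for $g=8$.
\end{cor}

\begin{proof}
Let $H$ be given by Theorem \ref{t:main} for a clique $K$ of size $\omega$. Then $\omega(H)=\omega$, and the first inequality follows from Remark \ref{r:count}. Dividing it by $\binom n2$ gives
\[
1-\varepsilon\geq\frac{(n-\omega)(n-\omega+1)}{n(n-1)}\cos^2\theta_g\geq(1-\kappa)^2\cos^2\theta_g,
\]
which is the second one.

The last assertion compares $\sin^2\theta_g$ with $2/g$. For $g=7,8$ we have $\sin^2\theta_g=1/4$. For $g\geq9$ the integer $m=\lfloor(g-1)/2\rfloor$ is at least $4$, and
\[
\sin^2\theta_g<\frac{\pi^2}{4m^2}<\frac1{m+1}\leq\frac2g.\qedhere
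\]
\end{proof}

\begin{rem}
The bound of Theorem \ref{t:FH} is positive only when $\varepsilon>2/g$. That of Corollary \ref{c:clique} is positive as soon as $\varepsilon>\sin^2\theta_g\sim\pi^2/g^2$.
\end{rem}

Through Theorem \ref{t:dict}, the main theorem becomes a stability statement for Fr\"oberg's characterization of linear resolutions.

\begin{cor}\label{c:ideal}
Let $I\subseteq S$ be a monomial ideal of height $c$ satisfying $N_{2,p}$, where $p\geq3$. Then
\[
\mu(I)\geq\binom{c+1}{2}\cos^2\theta_{p+2}.
\]
If $I$ is square-free, then it is contained in a square-free quadratic monomial ideal $J$ of height $c$ that has a linear resolution and satisfies $\mu(I)\geq\mu(J)\cos^2\theta_{p+2}$.
\end{cor}

\begin{proof}
Polarization preserves the height and the graded Betti numbers, so we may assume that $I=I_G$. By Theorem \ref{t:dict}(ii), $G$ has no holes of length at most $p+2$, and the inequality is Corollary \ref{c:clique}. For the second statement let $J=I_H$, where $H$ is given by Theorem \ref{t:main} for a largest clique of $G$, and apply Theorem \ref{t:dict}(i).
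\end{proof}

Alexander duality turns this into a result on Serre's condition $S_r$.

\begin{cor}\label{c:serre}
Let $\Delta$ be a pure $(d-1)$-dimensional simplicial complex with $d+2$ vertices and $f$ facets. If $\Delta$ satisfies $S_r$ for some $r\geq3$, then it can be made Cohen--Macaulay by adding at most $f\tan^2\theta_{r+2}$ facets of dimension $d-1$ on the same vertices.
\end{cor}

\begin{proof}
Let $I$ be the Stanley--Reisner ideal of the Alexander dual of $\Delta$. Its generators are the $f$ quadratic monomials complementary to the facets. By \cite[Corollary 3.7]{Ya}, $\Delta$ satisfies $S_r$ if and only if $I$ satisfies $N_{2,r}$. Take $J$ as in Corollary \ref{c:ideal}, and let $\Delta'\supseteq\Delta$ be the complex whose facets are complementary to the generators of $J$. Since $J$ has a linear resolution, $\Delta'$ is Cohen--Macaulay by the Eagon--Reiner theorem \cite{ER}. It has $\mu(J)\leq f+f\tan^2\theta_{r+2}$ facets.
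\end{proof}

\begin{rem}
For a pure $(d-1)$-dimensional complex on $d+2$ vertices, Varbaro and Zaare-Nahandi \cite[Theorem 4.1]{VZ} proved that $S_{d-t}$ holds if and only if the links of all faces with at least $t$ vertices are Cohen--Macaulay. Under this local assumption, Corollary \ref{c:serre} therefore applies with $r=d-t$, provided $d-t\geq3$.
\end{rem}

The next two examples show that the order $1/g^2$ cannot be improved, either in Theorem \ref{t:main} or in Corollary \ref{c:clique}.

\begin{exam}\label{e:blowup}
Let $G$ be obtained from a cycle of length $g+1$ by replacing each vertex with a clique of size $k$, consecutive cliques being completely joined. Two vertices of the same clique have the same closed neighbourhood, so they lie on no common hole. Thus the holes of $G$ are the $k^{g+1}$ cycles that take one vertex from each clique. An edge lies on at most $k^{g-1}$ of them, so at least $k^2$ edges must be deleted to make $G$ chordal. Since $\gamma(G)=(g+1)(g-2)k^2/2$, the factor $\tan^2\theta_g\sim\pi^2/g^2$ in Theorem \ref{t:main} cannot be replaced by anything smaller than
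\[
\frac{2}{(g+1)(g-2)}.
\]
\end{exam}

\begin{exam}\label{e:circulant}
The following circulant graphs appear, for $g=4$, in \cite{GHS}. Let $P$ be the graph on $\mathbb Z$ in which distinct integers are adjacent if they differ by at most $k$, and let $C$ be its quotient modulo $gk+1$. A closed walk of length at most $g$ in $C$ lifts to a closed walk in $P$. In a cycle of $P$, the two neighbours of the smallest vertex are adjacent. Hence $C$ has no holes of length at most $g$. Cliques lift as well, so $\omega(C)=k+1$ and the clique complex of $C$ is the nerve of the arcs $[i,i+k]$ of the circle $\mathbb R/(gk+1)\mathbb Z$. By the nerve theorem, $C$ is $2$-Leray.

Form $G$ by adding to $C$ any number of vertices adjacent to all the others. This creates no holes and preserves the $2$-Leray property. If $G$ has $n$ vertices, then
\[
n-\omega(G)=(g-1)k,\qquad 2\gamma(G)=(gk+1)(g-2)k .
\]
Therefore, as $k\to\infty$,
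\[
\frac{(1-\kappa)^2}{1-\varepsilon}=\frac{n-1}{n}\cdot\frac{(n-\omega(G))^2}{2\gamma(G)}\longrightarrow 1+\frac{1}{g(g-2)}.
\]
The number of added vertices can be chosen so that $\varepsilon$ tends to any given value in $[2/g,1]$.

Let $\lambda_g$ be the least constant such that $(1-\kappa)^2\leq\lambda_g(1-\varepsilon)$ for all graphs with no holes of length at most $g$. Together with Corollary \ref{c:clique}, the example shows that
\[
\frac1{g(g-2)}\leq\lambda_g-1\leq\tan^2\theta_g=\frac{\pi^2+o(1)}{g^2}\qquad(g\geq 5).
\]
The same two estimates hold if $\lambda_g$ is defined using $2$-Leray graphs only.
\end{exam}

\section{The $2$-Leray property and the number of triangles}

Let $\tau$ denote the number of triangles of a graph on $n\geq 3$ vertices divided by $\binom n3$. By \cite[Theorem 2]{FH}, a $2$-Leray graph with no induced $4$-cycle satisfies
\begin{equation}\label{eq:tau}
\tau\leq\frac{(3-\kappa^2)\,\kappa\,\varepsilon}{1+2\kappa-\kappa^2},
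\end{equation}
and \cite[Question 4]{FH} asks whether \eqref{eq:tau} holds for all graphs with no induced $4$-cycle. The right-hand side of \eqref{eq:tau} is at most $3\kappa\varepsilon$. We show that no bound of the form $\tau\leq \mathrm{const}\cdot\kappa\varepsilon$ is possible. The examples are finite quotients of buildings of type $\widetilde A_2$. It is well known that these buildings have no induced $4$-cycles (see \cite{JS}), and we include the short verification.

\begin{prop}\label{p:triangles}
For every prime $q$ there is a finite graph with clique number $3$ and no induced $4$-cycle such that
\[
\tau>\frac{q+1}{3}\,\kappa\,\varepsilon .
\]
For $q\geq11$ this graph violates \eqref{eq:tau}.
\end{prop}

\begin{proof}
Let $X$ be the $1$-skeleton of the building of $\mathrm{PGL}_3(\mathbb Q_q)$. Its vertices are the homothety classes of $\mathbb Z_q$-lattices in $\mathbb Q_q^3$, and two classes are adjacent if they have representatives with $L\supsetneq M\supsetneq qL$. The graph $X$ is connected, and $\mathrm{PGL}_3(\mathbb Q_q)$ acts transitively on its vertices with compact open stabilizers. The neighbours of $[L]$ correspond to the non-zero proper subspaces of $L/qL\cong\mathbb F_q^3$, and two of them are adjacent exactly when one subspace contains the other. So $X$ has clique number $3$, and each edge lies in $q+1$ triangles.

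Let $[L]$ and $[L']$ be distinct non-adjacent vertices with a common neighbour $[M]$. Fix $L$, and choose the other representatives so that $L\supsetneq M\supsetneq qL$ and $M\supsetneq L'\supsetneq qM$. Then $L\supseteq L'\supseteq q^2L$. Hence $L$ has a basis $e_1,e_2,e_3$ such that $L'$ is spanned by the $q^{a_i}e_i$, with $0\leq a_1\leq a_2\leq a_3\leq2$. As the two classes are distinct and non-adjacent, $a_1=0$ and $a_3=2$. In particular, the representative $L'$ does not depend on $M$. Now
\[
L'+qL\subseteq M\subseteq L\cap q^{-1}L',
\]
and the two outer lattices have exponents $(0,\min\{a_2,1\},1)$ and $(0,\max\{a_2-1,0\},1)$. Their quotient has length at most one. So there are at most two common neighbours, and if there are two they are adjacent. Thus $X$ has no induced $4$-cycle.

By \cite{BH}, $\mathrm{PGL}_3(\mathbb Q_q)$ has a discrete cocompact subgroup $\Gamma_0$. It acts on $X$ with finite stabilizers and finitely many orbits of vertices. Hence $\Gamma_0$ is finitely generated, and its elements that move some vertex by distance at most $4$ fall into finitely many conjugacy classes. A finitely generated linear group is residually finite by Mal'cev's theorem. So $\Gamma_0$ has a normal subgroup $\Gamma$ of finite index whose non-trivial elements move every vertex by distance at least $5$.

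The quotient $G=\Gamma\backslash X$ is a finite simple graph covered by $X$, and its closed walks of length at most $4$ lift to closed walks. Consequently $G$ has clique number $3$, it has no induced $4$-cycle, and each of its edges lies in $q+1$ triangles. If $G$ has $n$ vertices and $e$ edges, then it has $(q+1)e/3$ triangles and $\kappa=3/n$. It follows that
\[
\frac{\tau}{\kappa\,\varepsilon}=\frac{q+1}{3}\cdot\frac{n}{n-2}>\frac{q+1}{3}.\qedhere
\]
\end{proof}

\begin{rem}
The clique complexes of these graphs are $2$-dimensional, so their induced subcomplexes have no homology in degrees $\geq3$. Thus \eqref{eq:tau} fails already for $3$-Leray graphs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} H. L. Abbott and M. Katchalski, \emph{A Tur\'an type problem for interval graphs}, Discrete Math. \textbf{25} (1979), 85--88.

\bibitem{BH} A. Borel and G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. \textbf{298} (1978), 53--64.

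\bibitem{CSS} M. Chudnovsky, P. Seymour and B. Sullivan, \emph{Cycles in dense digraphs}, Combinatorica \textbf{28} (2008), 1--18.

\bibitem{CKV} A. Constantinescu, T. Kahle and M. Varbaro, \emph{Linear syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. \textbf{155} (2019), 1076--1097.

\bibitem{Di} G. A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem. Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem{ER} J. A. Eagon and V. Reiner, \emph{Resolutions of Stanley--Reisner rings and Alexander duality}, J. Pure Appl. Algebra \textbf{130} (1998), 265--275.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. \textbf{141} (2005), 1460--1478.

\bibitem{FH} G. Fl\o ystad and A. F. Holmsen, \emph{Clique number and triangle densities in $C_4$-free graphs}, arXiv:2608.19686 (2026).

\bibitem{FKS} J. Fox, P. Keevash and B. Sudakov, \emph{Directed graphs without short cycles}, Combin. Probab. Comput. \textbf{19} (2010), 285--301.

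\bibitem{Fr} R. Fr\"oberg, \emph{On Stanley--Reisner rings}, Topics in Algebra, Part 2, Banach Center Publ. \textbf{26} (1990), 57--70.

\bibitem{GHS} A. Gy\'arf\'as, A. Hubenko and J. Solymosi, \emph{Large cliques in $C_4$-free graphs}, Combinatorica \textbf{22} (2002), 269--274.

\bibitem{Ho} A. F. Holmsen, \emph{Large cliques in hypergraphs with forbidden substructures}, Combinatorica \textbf{40} (2020), 527--537.

\bibitem{JS} T. Januszkiewicz and J. \'Swi\c{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem{JV} R. de Joannis de Verclos, \emph{Chordal graphs are easily testable}, arXiv preprint (2019).

\bibitem{LR} T. Leighton and S. Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, J. ACM \textbf{46} (1999), 787--832.

\bibitem{TY} R. E. Tarjan and M. Yannakakis, \emph{Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs}, SIAM J. Comput. \textbf{13} (1984), 566--579.

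\bibitem{VZ} M. Varbaro and R. Zaare-Nahandi, \emph{Simplicial complexes of small codimension}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3347--3355.

\bibitem{Ya} K. Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000), 630--645.

\end{thebibliography}

\end{document}
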